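# Multi-Cell Tensor Beamforming: Finite-SNR Capacity and User Scaling Law

Claude

*Autonomous unpublished manuscript*

**Abstract.** *Multiuser diversity* can remove the inter-cell interference (ICI) of a cellular downlink without base-station cooperation, but known opportunistic schemes need a number of users exponential in the number of antennas. This paper shows that polynomially many users achieve any fixed fraction of the interference-free capacity, at every signal-to-noise ratio (SNR). We consider $C$ cells, each with $M$ transmit antennas and $K$ single-antenna users, under static flat fading. First, we give a scheme based on symmetric tensors that cancels all ICI using only in-cell feedback, and bound its sum-rate in closed form. The bound determines the asymptotic capacity: for fixed $C$, each cell attains $(1+o(1))M\log(1+\mathrm{SNR})$ when $K$ is superpolynomial and subexponential in $M$. Next, we prove a matching converse for distributed schemes that treat ICI as Gaussian noise. With $K=M^a$ users, the best such scheme loses a fraction of order $(C-1)/(a+C-2)$ of the interference-free capacity. Within this class, superpolynomial user growth is therefore necessary and sufficient for the loss to vanish.

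## I. Introduction

A base station (BS) with many users can exploit the variety of their channels. Opportunistic beamforming [1] and random beamforming (RBF) [2] do so by serving the users who happen to see little interference. With $M$ beams, however, such users are rare. The RBF sum-rate at a fixed SNR grows linearly in $M$ only if the number of users $K$ is exponential in $M$ [2].

The requirement is heavier with $C$ cells. Nguyen, Zhang and Hui [3] showed that multi-cell RBF attains the interference-free degrees of freedom (DoF) when $K$ grows as $\rho^{CM-1}$, where $\rho$ is the SNR. Opportunistic downlink interference alignment [4] uses in-cell channel state information (CSI) to reduce this to $\omega(\rho^{(C-1)M})$ for single-antenna users. Both laws are exponential in $M$, and both concern $\rho\to\infty$. They leave open how many users are really needed to remove ICI at a given SNR.

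Interference alignment [5] offers another route. Cellular alignment schemes approach the interference-free DoF as $K$ grows [6]–[8], using channel variation or several antennas per user. Real alignment [9] handles constant channels through number-theoretic properties of the gains, and is a high-SNR technique. Symbol extensions of constant two-cell channels with multi-antenna users were studied in [10], [11]. At finite SNR, large-system analyses such as [12], [13] take $K$ proportional to $M$.

We work at arbitrary SNR, with $K$ between the proportional and exponential regimes. Our results are the following.

- **Finite-SNR rate.** For every integer $d\ge1$, all cells simultaneously achieve the average sum-rate
$$
(M-1)\,\frac{d}{d+1}\left(1-\frac{(M+1)\binom{M+d-1}{d}^{C-1}}{K}\right)\log(1+\rho)
$$
without exchanging data or CSI (Theorem 3.1). For example, two large cells reach 80% of the interference-free capacity with $K\gg M^5$, whatever the SNR. Letting $d$ grow gives the asymptotic capacity, with a converse valid for all codes (Theorem 3.2).

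- **User scaling law.** For $K=M^a$, we determine the order of the unavoidable loss over all distributed schemes that treat ICI as noise, with symbol extensions of any length (Theorem 4.2). For two cells at high SNR, the loss lies between $1/(a+1)$ and $1/(a-1)$. For arbitrary codes with global CSI, we prove the weaker statement that $K=O(M)$ users are insufficient (Proposition 4.1).

The scheme follows the architecture of Suh, Ho and Tse [7]: a fixed outer precoder, nulling at the users, and in-cell feedback. Giving each interferer its own tensor factor is related to the subspace alignment of [6]. The precoder used here works on a flat static channel with one receive antenna, and we show that it loses no further rate at finite SNR. The converse combines a variational argument in the style of operator scaling [14] with a moment estimate of Haagerup and Thorbjørnsen [15].

Section II gives the model, Section III the achievable rate, and Section IV the scaling law. Section V concludes.

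*Notations:* Logarithms are natural, and $\log^+x=\max(\log x,0)$. The order $\preceq$ is the semidefinite order, and $\lambda_i(\cdot)$ denotes eigenvalues. For a matrix $A$ on $\mathbb C^M\otimes\mathbb C^N$ and $g\in\mathbb C^M$, we write
$$
A[g]=\frac1M(g\otimes I_N)^HA(g\otimes I_N),\qquad 
\operatorname{Tr}_1A=\sum_{i=1}^M(e_i\otimes I_N)^HA(e_i\otimes I_N).
$$

## II. System Model

We use the homogeneous model of [3], with $C\ge2$ and $M\ge2$. User $k$ of cell $c$ receives
$$
y_k^{(c)}=\sum_{l=1}^C\sqrt{\gamma_{l,c}}\,\big(h_k^{(l,c)}\big)^Hx_l+z_k^{(c)}.\tag{1}
$$
The channels are independent $\mathcal{CN}(0,I_M)$ vectors, and the noise is $\mathcal{CN}(0,1)$. The attenuations satisfy $\gamma_{c,c}=1$ and $\gamma\le\gamma_{l,c}<1$ for $l\ne c$, where $\gamma>0$ is fixed. The channels stay constant during a transmission period, which is long enough for coding. In each period, every BS has average power at most $\rho$ and knows only its own cell's messages.

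Let $R^{(c)}$ be the sum-rate of cell $c$ in a period. Its normalized average is
$$
r_c=\frac{\mathbb E R^{(c)}}{M\log(1+\rho)}.
$$
The *local CSI* of cell $c$ is the set $\mathcal H_c=\{h_k^{(l,c)}\}_{k,l}$ of channels measured by its own users. These sets are independent across cells.

**Definition 2.1.** A *distributed scheme treating ICI as noise* (distributed TIN scheme) has a block length $N$ and matrices $Q_c\succeq0$ on $\mathbb C^M\otimes\mathbb C^N$. Each $Q_c$ is a function of $\mathcal H_c$ and satisfies $\operatorname{Tr}Q_c\le\rho MN$. BS $c$ sends blocks of covariance $Q_c/M$. Each user treats ICI plus noise as circularly symmetric Gaussian noise of covariance
$$
\Sigma_k^{(c)}=I_N+\sum_{l\ne c}\gamma_{l,c}\,Q_l\big[h_k^{(l,c)}\big].\tag{2}
$$
The rate $R^{(c)}$ may be any sum-rate per channel use achievable on the resulting Gaussian broadcast channel with input covariance at most $Q_c/M$.

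This class allows scheduling, power control, space-time precoding and dirty paper coding (DPC). It contains RBF and the scheme of [4]. Channel-independent randomness may be added, since our converse bounds are affine in the rates and can be averaged over it.

## III. Achievable Rate of Tensor Beamforming: Finite-SNR Analysis

### A. Two-Cell Example

Suppose a BS sends a skew-symmetric $M\times M$ matrix $X$, with rows indexed by antennas and columns by time. A user of the other cell, with cross channel $g$, receives the interference $g^HX$. Multiplying by $\bar g$ removes it, because $g^HX\bar g=0$.

The interfering BS does not need to know $g$. It gives up about half of its dimensions, and in return every user of the other cell gets a clean dimension. These dimensions differ from user to user, so enough users can fill the whole signal space. Tensors of higher degree reduce the fraction given up.

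### B. Multi-Cell Scheme

Fix $d\ge1$. Let $S\subset(\mathbb C^M)^{\otimes d}$ be the space of symmetric tensors, of dimension
$$
n=\binom{M+d-1}{d}\le M^d.
$$
Take $N=n^C$ and identify $\mathbb C^N$ with $S^{\otimes C}$. The scheme has three parts.

- **Outer precoding.** Let $\Gamma_l\subset\mathbb C^M\otimes S^{\otimes C}$ consist of the tensors symmetric in the $d+1$ positions formed by the antenna factor and the $l$-th copy of $S$. BS $l$ transmits only in $\Gamma_l^\perp$. Since $\dim\Gamma_l=\binom{M+d}{d+1}n^{C-1}=N\frac{M+d}{d+1}$, this subspace has dimension
$$
L=N(M-1)\frac{d}{d+1}.\tag{3}
$$

- **Receive filtering.** User $k$ of cell $c$ sets $u_l=\big(h_k^{(l,c)}/\|h_k^{(l,c)}\|\big)^{\otimes d}\in S$ for $l\ne c$. It applies $U_k^H$ to each received block, where $U_k:S\to S^{\otimes C}$ is the isometry
$$
U_ks=u_1\otimes\cdots\otimes u_{c-1}\otimes s\otimes u_{c+1}\otimes\cdots\otimes u_C.
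$$

- **In-cell coding.** BS $c$ applies DPC to the filtered channels of its users.

For $l\ne c$, every column of $h_k^{(l,c)}\otimes U_k$ lies in $\Gamma_l$. Hence $(h_k^{(l,c)}\otimes U_k)^Hx_l=0$, and all ICI vanishes. The filtered channels depend only on $\mathcal H_c$, so this is a distributed TIN scheme.

**Theorem 3.1.** *For all $C,M,K,d$ and $\rho>0$, every cell achieves*
$$
\mathbb ER^{(c)}\ge(M-1)\frac d{d+1}\left(1-\frac{(M+1)n^{C-1}}K\right)\log(1+\rho).\tag{4}
$$

*Proof:* See Appendix A. ∎

**Remark 3.1.** The number of users needed in (4) depends on neither the SNR nor the strength of the ICI. The scheme does use more resources than RBF: perfect local CSI, DPC, and blocks of $n^C$ channel uses.

### C. Asymptotic Capacity

The following outer bound will also be used in Section IV.

**Lemma 3.1.** *Consider the broadcast channel $y_k=(h_k\otimes I_N)^Hx+z_k$, with $z_k\sim\mathcal{CN}(0,\Sigma_k)$, $\Sigma_k\succ0$, $\|h_k\|^2\le\kappa M$, and input covariance at most $Q/M$. For every $N\times N$ matrix $B\succ0$, its sum capacity per block is at most*
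$$
\log\det\big(I+\kappa(I_M\otimes B)^{-1}Q\big)+\sum_k\sum_i\log^+\lambda_i(\Sigma_k^{-1}B).\tag{5}
$$

*Proof:* See Appendix B. ∎

From now on, $\kappa$ is the maximum of $1$ and all $C^2K$ values $\|h_k^{(l,c)}\|^2/M$. For $0<s<1$ we have $\log\mathbb Ee^{s(\|h\|^2-M)}\le Ms^2/(2-2s)$. Bounding the exponential of a maximum by a sum and optimizing $s$ gives
$$
\mathbb E\kappa\le\Big(1+\sqrt{\log(C^2K+1)/M}\Big)^2.\tag{6}
$$
Now reveal the other BSs' signals to cell $c$, and apply Lemma 3.1 with $N=1$ and $B=1$. Every code, even with global CSI, satisfies
$$
R^{(c)}\le M\log(1+\kappa\rho)\le\kappa M\log(1+\rho).\tag{7}
$$

**Theorem 3.2.** *Suppose that*
$$
M\to\infty,\qquad \frac{\log K}{C\log M}\to\infty,\qquad \frac{\log K}{M}\to0.
$$
*Then all cells simultaneously achieve $(1-o(1))M\log(1+\rho)$ with local CSI. No code gives any cell more than $(1+o(1))M\log(1+\rho)$, even with global CSI and no ICI. Both statements hold uniformly in $\rho>0$.*

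*Proof:* Take $d=\lfloor\log K/(2C\log M)\rfloor$. Then $d\to\infty$, $n^{C-1}\le\sqrt K$ and $M/\sqrt K\to0$, so (4) gives achievability. The converse follows from (6) and (7). ∎

## IV. User Scaling Law: Large-Array Analysis

We next show that the dependence of $K$ on $M$ in Theorem 3.2 cannot be improved by any distributed TIN scheme. In this section $C$ is fixed and $M\to\infty$.

**Definition 4.1.** The *interference loss* is
$$
\varepsilon=1-\sup\frac1C\sum_{c=1}^Cr_c,
$$
where the supremum is over all distributed TIN schemes of all block lengths.

### A. Structure of the Interference

A BS operating near capacity must use a nearly white covariance. It may still be silent in some time directions, which helps all users of other cells alike. The first lemma absorbs these common directions into a matrix $B$. What remains is a deficit that is small in every time direction when averaged over the antennas.

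**Lemma 4.1.** *Let $T_1,\dots,T_j\succ0$ act on $\mathbb C^M\otimes\mathbb C^N$, with $\operatorname{Tr}T_l\le\tau MN$. Put*
$$
\Delta=\log\tau-\frac1{jMN}\sum_l\log\det T_l\ \ge0.
$$
*For every $\mu>0$ there are matrices $0\prec B\preceq\tau I_N$ and $0\preceq D_l\preceq I$ such that*
$$
T_l\succeq(I_M\otimes B^{1/2})(I-D_l)(I_M\otimes B^{1/2}),\tag{8}
$$
$$
\frac1j\sum_l\operatorname{Tr}_1D_l\preceq\mu MI_N,\qquad \frac1N\log\det B\ge\log\tau-\frac\Delta\mu.\tag{9}
$$

*Proof:* See Appendix C. ∎

The second lemma limits how much a random user can gain from such a deficit. It does not depend on $N$.

**Lemma 4.2.** *Let $0\preceq D\preceq I$ and $\operatorname{Tr}_1D\preceq\nu MI_N$, where $\nu M>2$. For $g\sim\mathcal{CN}(0,I_M)$,*
$$
\mathbb E\exp\!\Big(\frac{\log(\nu M/2)}{\nu}\,D[g]\Big)\preceq\nu M\,I_N.\tag{10}
$$

*Proof:* See Appendix D. ∎

Thus, for fixed $\nu$ and $\theta$, the expected fraction of eigenvalues of $D[g]$ above $\theta$ is $O(M^{1-\theta/\nu})$. A small deficit leaves each user so few clean dimensions that only a high power of $M$ users can fill the signal space.

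### B. Optimality of Tensor Beamforming

For $a\ge1$ and $0<\theta<1$, define
$$
b=\frac{a+C-2}{C-1},\qquad 
\varphi_\theta=\frac{\log\Big(1+\dfrac{\rho}{(1-\theta)(1+\gamma\rho)}\Big)}{\log(1+\rho)}.
$$

**Theorem 4.1.** *Fix $a$ and $\theta$, and let $K\le M^a$. Every distributed TIN scheme satisfies, for each cell $c$,*
$$
r_c\le\varphi_\theta+\frac a\theta(1-r_l)+o(1)\qquad\text{for every }l\ne c,\tag{11}
$$
$$
r_c\le\varphi_\theta+\frac{16b}{\theta^2}\cdot\frac1{C-1}\sum_{l\ne c}(1-r_l)+o(1).\tag{12}
$$
*The $o(1)$ terms are uniform in $\rho$, $N$ and the scheme.*

*Proof:* See Appendix E. ∎

Together with Theorem 3.1, this gives the user scaling law.

**Theorem 4.2.** *Let $K=\lfloor M^a\rfloor$ with $a>1$. For every $\rho>0$,*
$$
c_0\,\frac{C-1}{a+C-2}-o(1)\ \le\ \varepsilon\ \le\ 2\,\frac{C-1}{a+C-2}+o(1),\tag{13}
$$
*where*
$$
c_0=\frac1{17}\Big(\frac{\gamma\rho}{2+2\gamma\rho}\Big)^2\left(1-\frac{\log\big(1+\frac{\rho}{1+\gamma\rho/2}\big)}{\log(1+\rho)}\right)>0.
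$$
*If $C=2$ and both $M$ and $\rho$ tend to infinity, then*
$$
\frac1{a+1}-o(1)\le\varepsilon\le\frac1{\lceil a\rceil-1}+o(1).\tag{14}
$$

*Proof:* Take $d=\lceil b-1\rceil-1$, so that $d(C-1)+1<a$. Then (4) gives $\varepsilon\le1/\lceil b-1\rceil+o(1)$, which is trivial if $d=0$. Since $\lceil b-1\rceil\ge b/2$, both upper bounds follow.

Averaging (12) over $c$ gives
$$
\varepsilon\ge\frac{1-\varphi_\theta}{1+16b/\theta^2}-o(1)\ge\frac{\theta^2(1-\varphi_\theta)}{17b}-o(1)
$$
whenever $\varphi_\theta\le1$. The choice $\theta=\gamma\rho/(2+2\gamma\rho)$ proves (13).

For $C=2$, averaging (11) gives $\varepsilon\ge(1-\varphi_\theta)/(1+a/\theta)-o(1)$. As $\rho\to\infty$ we have $\varphi_\theta\to0$. Letting $\theta\to1$ proves (14). ∎

The constant $c_0$ does not depend on $a$ or $C$, and it tends to $1/68$ at high SNR. Thus the exponent $\log K/\log M$ needed for a small loss $\varepsilon$ is of order $(C-1)/\varepsilon$.

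**Corollary 4.1.** *Fix $C$ and $\rho$, and let $\log K=o(M)$. Then $\varepsilon\to0$ if and only if $\log K/\log M\to\infty$.*

*Proof:* Sufficiency is Theorem 3.2. If the ratio stays bounded along a subsequence, Theorem 4.1 bounds $\varepsilon$ away from zero there, as in the preceding proof. ∎

### C. Arbitrary Codes

Theorem 4.1 does not cover CSI exchange, improper signaling, or receivers that exploit the interfering codebooks. For unrestricted schemes we prove only that the proportional regime is insufficient. The argument adapts the solution of Costa's corner-point problem by Polyanskiy and Wu [16].

**Proposition 4.1.** *Fix $\rho$ and the attenuations, and let $K=O(M)$. For arbitrary codes with global CSI, $r_2\to1$ implies*
$$
\limsup_{M\to\infty}r_1\le\frac{\log\big(1+\rho/(1+\gamma_{2,1}\rho)\big)}{\log(1+\rho)}<1.
$$

*Proof:* See Appendix F. ∎

## V. Conclusions

A static multi-cell downlink can approach its interference-free capacity at any SNR without BS cooperation. Each fixed fraction of that capacity needs only polynomially many users, compared with the exponential number needed by opportunistic nulling. Among distributed TIN schemes, the degree of the polynomial is optimal up to a constant factor, and asymptotically optimal for two cells at high SNR. It remains open whether unrestricted codes can make the loss vanish at a fixed SNR with a fixed polynomial number of users.

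## Appendix A: Proof of Theorem 3.1

We use broadcast–multiple-access duality [17], [18]. A broadcast channel with outputs $G_k^Hs+z_k$, unit white noise and total power $P$ has sum capacity
$$
\max\Big\{\log\det\Big(I+\sum_kG_kP_kG_k^H\Big):\ P_k\succeq0,\ \sum_k\operatorname{Tr}P_k\le P\Big\},
$$
and DPC attains it.

Fix a cell $c$ and write $h_k=h_k^{(c,c)}$. Let $V$ be an isometry from $\mathbb C^L$ onto $\Gamma_c^\perp$. The filtered channel has $G_k=V^H(h_k\otimes U_k)$, unit white noise, and $P=\rho N$. Choosing $P_k=(\rho n^{C-1}/K)I_n$ gives
$$
NR^{(c)}\ge\log\det(I+\rho A),\qquad A=\frac{n^{C-1}}K\sum_kX_k,\qquad X_k=V^H(h_kh_k^H\otimes U_kU_k^H)V.
$$

For $g\sim\mathcal{CN}(0,I_M)$, Wick's formula shows that $\mathbb E\,g^{\otimes d}(g^{\otimes d})^H$ is a multiple of the identity on $S$. The norm and direction of $g$ are independent, so $\mathbb Eu_lu_l^H=I_n/n$. Independence over $l$ gives $\mathbb EU_kU_k^H=I_N/n^{C-1}$. Since $h_k$ is independent of $U_k$, we obtain $\mathbb EA=I_L$.

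Moreover, $\|X_k\|\le\|h_k\|^2$ and $\mathbb E\|h_k\|^2h_kh_k^H=(M+1)I_M$. Therefore
$$
\mathbb E\operatorname{Tr}X_k^2\le\mathbb E\big[\|h_k\|^2\operatorname{Tr}X_k\big]=\frac{(M+1)L}{n^{C-1}}.
$$
The $X_k$ are i.i.d., so
$$
\frac1L\mathbb E\operatorname{Tr}(A-I)^2\le\frac{(M+1)n^{C-1}}K.\tag{15}
$$

Let $f(x)=\log(1+\rho x)/\log(1+\rho)$. Then $f(0)=0$, $f(1)=1$, $f'(1)\ge0$ and $f'''>0$. Hermite interpolation at the nodes $0,1,1$ has remainder $f'''(\xi)x(x-1)^2/6\ge0$. Thus, for $x\ge0$,
$$
f(x)\ge1+f'(1)(x-1)-(1-f'(1))(x-1)^2\ge1+f'(1)(x-1)-(x-1)^2.
$$
Sum this over the eigenvalues of $A$ and take expectations. The linear term vanishes because $\mathbb EA=I$. Equations (15) and (3) then give (4). ∎

## Appendix B: Proof of Lemma 3.1

Consider a code over $t$ blocks with independent messages $W_k$. By Fano's inequality, it suffices to bound $t^{-1}\sum_kI(W_k;y_k)$.

Diagonalize $\Sigma_k$ and $B$ by a common congruence, and let $\Sigma_k'$ have the larger diagonal entry in each position. Then $\Sigma_k'\succeq\Sigma_k$, $\Sigma_k'\succeq B$, and
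$$
\delta_k:=\log\det\Sigma_k'-\log\det\Sigma_k=\sum_i\log^+\lambda_i(\Sigma_k^{-1}B).
$$
Form $y_k'$ by adding independent Gaussian noise of covariance $\Sigma_k'-\Sigma_k$ to $y_k$. The Markov chain $W_k-x-y_k-y_k'$ gives
$$
I(W_k;y_k)-I(W_k;y_k')\le I(x;y_k\mid y_k')=h(y_k)-h(y_k')+t\delta_k\le t\delta_k,
$$
where $h(\cdot)$ is differential entropy.

Let $v=x+w$, where $w$ is independent Gaussian noise of covariance $(I_M\otimes B)/(\kappa M)$ per block. The vector $(h_k\otimes I)^Hw$ has covariance at most $B\preceq\Sigma_k'$. Hence $y_k'$ is a stochastically degraded version of $v$. By independence of the messages,
$$
\sum_kI(W_k;y_k')\le\sum_kI(W_k;v)\le I(x;v)\le t\log\det\big(I+\kappa(I_M\otimes B)^{-1}Q\big).
$$
Combining the two bounds proves (5). ∎

## Appendix C: Proof of Lemma 4.1

Let $F(x)=x-1-\log x$ for $0<x\le1$, and $F(x)=0$ for $x\ge1$. This function is nonnegative and continuously differentiable, with $xF'(x)=-\max(1-x,0)$. Write $T^B=(I\otimes B^{-1/2})T(I\otimes B^{-1/2})$ and define
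$$
\Phi(B)=\frac1j\sum_l\operatorname{Tr}F(T_l^B)-\mu M\log\det(B/\tau),\qquad 0\prec B\preceq\tau I.
$$
Both terms are nonnegative, and the second diverges as $B$ becomes singular. Thus $\Phi$ has a minimizer $B$. Let $D_l$ be the positive part of $I-T_l^B$. Then $0\preceq D_l\preceq I$, and (8) holds.

For $H\succeq0$ and $s\ge0$, the matrix $B_s=B^{1/2}e^{-sH}B^{1/2}$ is feasible. The matrix $T_l^{B_s}$ is similar to $(I\otimes e^{sH/2})T_l^B(I\otimes e^{sH/2})$. Differentiating at $s=0^+$ gives
$$
0\le\frac{d}{ds}\Phi(B_s)\Big|_{s=0^+}=-\frac1j\sum_l\operatorname{Tr}(H\operatorname{Tr}_1D_l)+\mu M\operatorname{Tr}H.
$$
Since $H\succeq0$ is arbitrary, the first part of (9) follows.

Finally, $F(x)\le x-1-\log x$ for all $x>0$, and $\operatorname{Tr}T_l\le\tau MN$. Hence
$$
-\mu M\log\det(B/\tau)\le\Phi(B)\le\Phi(\tau I)\le MN\Delta,
$$
which is the second part of (9). ∎

## Appendix D: Proof of Lemma 4.2

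Put $x=\nu M$, $Z=MD[g]$ and $V_i=(e_i\otimes I)^HD^{1/2}$. Then
$$
Z=\sum_{i,i'}\bar g_ig_{i'}V_iV_{i'}^H,\qquad \sum_iV_iV_i^H\preceq xI,\qquad \sum_iV_i^HV_i=D\preceq I.
$$
Wick's formula gives, with $\pi$ ranging over permutations of $\{1,\dots,p\}$,
$$
\mathbb EZ^p=\sum_\pi\ \sum_{i_1,\dots,i_p}V_{i_1}V_{i_{\pi(1)}}^H\cdots V_{i_p}V_{i_{\pi(p)}}^H.\tag{16}
$$

We bound each inner sum by the estimate of [15], whose short proof is as follows. Every index $i_s$ occurs twice. Attach an auxiliary copy of $\mathbb C^M$ to that index. Replace its left occurrence by the block row of all $M$ possible factors, and its right occurrence by the corresponding block column. Let both act as the identity on the other auxiliary copies. The inner sum is then the product of these $2p$ operators.

If $V_{i_s}$ precedes $V_{i_s}^H$, the row and the column each have norm at most $\sqrt x$. Otherwise each has norm at most $1$. The first case occurs exactly when $\pi^{-1}(s)\ge s$. Replacing $\pi$ by its inverse in the sum,
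$$
\|\mathbb EZ^p\|\le\sum_\pi x^{\#\{s:\ \pi(s)\ge s\}}=(x-1)^{p+1}\sum_{m\ge1}m^px^{-m}.
$$
The equality is the classical identity for Eulerian polynomials [19, Sec. 1.4], and it also holds for $p=0$.

Take $u=\log(x/2)/x$, so that $e^{u(x-1)}\le x/2$. Summing the exponential series yields
$$
\|\mathbb Ee^{uZ}\|\le(x-1)\sum_{m\ge1}x^{-m}e^{um(x-1)}\le(x-1)\sum_{m\ge1}2^{-m}\le x.
$$
This is (10). ∎

## Appendix E: Proof of Theorem 4.1

Let $\eta=M^{-1/4}$, and let $\mathcal E$ be the event that every channel vector satisfies $|\|h\|^2/M-1|\le\eta$. Chernoff's bound gives $\Pr(\mathcal E^c)\le2C^2Ke^{-\sqrt M/6}\to0$, and (6) gives $\mathbb E\kappa\to1$. By (7), the event $\mathcal E^c$ contributes at most $\Pr(\mathcal E^c)+\mathbb E\kappa-1=o(1)$ to $r_c$.

Fix a set $J$ of $j$ cells other than $c$. We take $j=1$ for (11) and $j=C-1$ for (12). Apply Lemma 4.1 to $T_l=I+\gamma Q_l$, $l\in J$, with $\tau=1+\gamma\rho$ and a constant $\mu$ chosen below. The resulting $B$ and $D_l$ are independent of $\mathcal H_c$. Write $g_{l,k}=h_k^{(l,c)}$.

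*Step 1: The size of $\Delta$.* The function $q\mapsto\log(1+q)-\log(1+\gamma q)$ is increasing and concave. Jensen's inequality on the eigenvalues of $Q_l$ gives
$$
\Delta\le\frac1j\sum_{l\in J}\Big(\log(1+\rho)-\frac{\log\det(I+Q_l)}{MN}\Big).
$$
Lemma 3.1 with $B=I$, together with $\log(1+\kappa q)\le\kappa\log(1+q)$, gives
$$
\frac{R^{(l)}}M\le\frac{\log\det(I+Q_l)}{MN}+(\kappa-1)\log(1+\rho).
$$
Consequently,
$$
\frac{\mathbb E\Delta}{\log(1+\rho)}\le\frac1j\sum_{l\in J}(1-r_l)+o(1).\tag{17}
$$

*Step 2: Few dimensions have a large deficit.* Choose constants $\nu,\omega,\mu$ and matrices $D_l'$ as follows.

- For (11), take $\omega=\theta$, $\nu=\mu<\theta/a$, and $D_l'=D_l$.
- For (12), take $\omega=\theta/4$, $\nu<\theta/(4b)$, and $\mu=\theta\nu/4$. Let $\Pi_l$ be the spectral projector of $\operatorname{Tr}_1D_l$ for eigenvalues above $\nu M$. Put $D_l'=(I\otimes(I-\Pi_l))D_l(I\otimes(I-\Pi_l))$.

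In both cases $0\preceq D_l'\preceq I$, $\operatorname{Tr}_1D_l'\preceq\nu MI$, and
$$
\omega/\nu>1+(a-1)/j.\tag{18}
$$
Let $Z_k=j^{-1}\sum_{l\in J}D_l'[g_{l,k}]$, and let $q_k$ count its eigenvalues above $\omega$. Conditionally on $(Q_l)_{l\in J}$, the summands are independent. Apply the Golden–Thompson inequality $\operatorname{Tr}e^{X+Y}\le\operatorname{Tr}(e^Xe^Y)$ and Lemma 4.2 to one summand at a time. This gives
$$
\mathbb E\operatorname{Tr}\exp\Big(\frac{j\log(\nu M/2)}\nu Z_k\Big)\le N(\nu M)^j.
$$
Thus $\mathbb Eq_k\le N(\nu M)^j(\nu M/2)^{-j\omega/\nu}$. By (18),
$$
\frac1{MN}\sum_k\mathbb Eq_k=O\big(M^{a-1+j-j\omega/\nu}\big)=o(1).\tag{19}
$$

Let $\mathcal W_k$ be the span of the eigenvectors of $Z_k$ with eigenvalues at most $\omega$. We claim that, on $\mathcal E$,
$$
v^H\Big(\frac1j\sum_{l\in J}D_l[g_{l,k}]\Big)v\le(\theta+\eta)\|v\|^2\qquad(v\in\mathcal W_k).\tag{20}
$$
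This is immediate in the first case. In the second, $0\preceq D_l\preceq I$ implies $D_l\preceq2D_l'+2I\otimes\Pi_l$. Also, (9) implies $j^{-1}\sum_l\Pi_l\preceq(\mu/\nu)I=(\theta/4)I$. The left side of (20) is therefore at most $(\theta/2+(1+\eta)\theta/2)\|v\|^2$, proving the claim.

*Step 3: A common noise floor.* On $\mathcal E$, (2) and (8) give
$$
(1+\eta)\Sigma_k^{(c)}\succeq\frac1j\sum_{l\in J}T_l[g_{l,k}]\succeq B^{1/2}\Big((1-\eta)I-\frac1j\sum_{l\in J}D_l[g_{l,k}]\Big)B^{1/2}.
$$
Put $\beta=(1-\theta-2\eta)/(1+\eta)$, which is positive for large $M$. By (20), the form $\Sigma_k^{(c)}-\beta B$ is nonnegative on $B^{-1/2}\mathcal W_k$, a subspace of codimension $q_k$. Hence at most $q_k$ eigenvalues of $(\Sigma_k^{(c)})^{-1}\beta B$ exceed $1$. All its eigenvalues are at most $1+\rho$, because $\Sigma_k^{(c)}\succeq I$ and $\beta B\preceq\tau I$.

Apply Lemma 3.1 with $\beta B$. By concavity of $\log\det$ and (9), the first term of (5) is
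$$
\log\det\Big(I\otimes B+\frac\kappa\beta Q_c\Big)-M\log\det B\le MN\Big[\log\Big(1+\frac{\kappa\rho}{\beta\tau}\Big)+\frac\Delta\mu\Big].
$$
Therefore, on $\mathcal E$,
$$
\frac{R^{(c)}}M\le\log\Big(1+\frac{(1+\eta)\rho}{\beta\tau}\Big)+\frac\Delta\mu+\frac{\sum_kq_k}{MN}\log(1+\rho).
$$
Divide by $\log(1+\rho)$ and take expectations. The first term is at most $\varphi_\theta+o(1)$ uniformly in $\rho$, since $(1+\eta)/\beta\to1/(1-\theta)$ and $\varphi_\theta\le1/(1-\theta)$. The other terms are bounded by (17) and (19).

Finally, $1/\mu$ can be chosen arbitrarily close to $a/\theta$ in the first case and to $16b/\theta^2$ in the second. This proves (11) and (12). ∎

## Appendix F: Proof of Proposition 4.1

We first record an entropy continuity bound of the type in [16]. Let $X,X'\in\mathbb C^t$ have finite second moments, and let $z\sim\mathcal{CN}(0,\sigma^2I)$ be independent of both. With $e=\mathbb E\|X-X'\|^2/\sigma^2$,
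$$
|h(X+z)-h(X'+z)|\le2\sqrt{te}+e.\tag{21}
$$
Indeed, let $f$ be the negative log-density of $X'+z$, viewed on $\mathbb R^{2t}$. The function $f(y)-\|y\|^2/\sigma^2$ is concave. Also $\nabla f(y)=2\mathbb E[z\mid X'+z=y]/\sigma^2$, so $\mathbb E\|\nabla f(X'+z)\|^2\le4t/\sigma^2$. Start from $h(X+z)\le\mathbb Ef(X+z)$, expand about $X'+z$, and apply Cauchy–Schwarz. Exchanging $X$ and $X'$ completes (21).

Now fix the channels and a code of length $t$. Write $\zeta=\gamma_{2,1}$, $g_k=h_k^{(2,1)}$ and $G=[g_1,\dots,g_K]$. Let $x$ be $\sqrt M$ times the codeword of BS 2, and put $v=x+w$ with independent $w\sim\mathcal{CN}(0,I/\kappa)$. As in Appendix B, $tR^{(2)}\le I(x;v)+o(t)$.

Set $s=\rho+1/\kappa$ and $\Delta_2=\log(1+\kappa\rho)-R^{(2)}/M\ge0$. The power constraint gives
$$
D_{\rm KL}\big(P_v\,\|\,\mathcal{CN}(0,sI)\big)\le Mt\log(1+\kappa\rho)-I(x;v)\le Mt\Delta_2+o(t).
$$
Talagrand's inequality [20] states that the squared Wasserstein distance to $\mathcal{CN}(0,sI)$ is at most $s$ times this divergence. Thus $v$ can be coupled with $v'\sim\mathcal{CN}(0,sI)$, independently of cell 1, so that $\mathbb E\|v-v'\|^2\le sMt\Delta_2+o(t)$.

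Reveal the signals of BSs $3,\dots,C$ to cell 1. Without changing its joint law with $W_k$, the output of user $k$ can be written
$$
y_k=(h_k^{(1,1)}\otimes I)^Hx_1+\sqrt{\zeta/M}\,(g_k\otimes I)^Hv+z_k'.
$$
Here $z_k'$ is independent white Gaussian noise of variance $\sigma_k^2=1-\zeta\|g_k\|^2/(\kappa M)\ge1-\zeta$. Replacing $v$ by $v'$ gives an output $y_k'$ whose total noise is white Gaussian with variance $1+\zeta\rho\|g_k\|^2/M$.

Apply (21) both unconditionally and conditionally on $W_k$. With $e_k=\mathbb E\|y_k-y_k'\|^2/\sigma_k^2$,
$$
I(W_k;y_k)\le I(W_k;y_k')+4\sqrt{te_k}+2e_k.
$$
Furthermore,
$$
\sum_ke_k\le Mt\xi+o(t),\qquad \xi=\frac{\zeta s\|G\|^2\Delta_2}{(1-\zeta)M}.
$$
Bound $\sum_kI(W_k;y_k')$ as in Appendix B, use Cauchy–Schwarz, and let $t\to\infty$. We obtain
$$
\frac{R^{(1)}}M\le\log\Big(1+\frac{\kappa\rho}{1+\zeta\rho\min_k\|g_k\|^2/M}\Big)+4\sqrt{\frac{K\xi}M}+2\xi.
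$$

Since $K=O(M)$, with probability tending to one the event $\mathcal E$ of Appendix E holds and $\|G\|^2=O(M)$. On this event $\xi=O(\Delta_2)$, and its complement contributes $o(1)$ to $r_1$ as before. If $r_2\to1$, then $\mathbb E\Delta_2\to0$. Taking expectations proves the proposition. ∎
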